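\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}
\setlist[itemize]{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\calO{\mathcal{O}}

\title{The structure of almost all outerstring graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An outerstring graph is an intersection graph of curves in a halfplane that have one endpoint on its boundary.
We prove that almost every outerstring graph can be partitioned into four cliques, two of which have no edges between them.
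This determines the limit of a uniformly random outerstring graph, which was left open by Janson and Uzzell, and gives the number of outerstring graphs up to a factor of $1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{string graph} is a graph whose vertices can be represented by curves in the plane so that two vertices are adjacent exactly when their curves meet.
A curve is \emph{grounded} if one of its endpoints, called the \emph{base}, lies on the horizontal axis and the rest of the curve lies above that axis.
An \emph{outerstring graph} is a string graph that has a representation by grounded curves.
We let $\calO_n$ denote the set of outerstring graphs with vertex set $[n]=\{1,\ldots,n\}$.
A property holds for \emph{almost every} outerstring graph if the proportion of graphs in $\calO_n$ that have it tends to $1$ as $n\to\infty$.

These classes go back to Sinden \cite{Sin66} and Kratochv\'{\i}l \cite{Kra91}.
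This paper is concerned with their size and with their typical members.
Pach and T\'oth \cite{PT06} proved that there are $2^{3n^2/8+o(n^2)}$ string graphs on $[n]$, and the same method gives $|\calO_n|=2^{n^2/3+o(n^2)}$; see \cite{JU17,RW19}.
The error term in the exponent can be reduced to $O(n^{2-\varepsilon})$ by a general theorem of Alon, Balogh, Bollob\'as and Morris \cite{ABBM11}.

Janson and Uzzell \cite{JU17} studied the limits of uniformly random string graphs and outerstring graphs in the sense of graphons (see \cite{Lov12}).
They showed that each of the two classes has infinitely many limits of maximum entropy.
Consequently, estimates of the above precision cannot identify the limit of a random graph in the class, or even show that it exists.
For string graphs, the limit conjectured by Janson and Uzzell was confirmed by Pach, Reed and Yuditsky \cite{PRY20}, who proved that almost every string graph can be partitioned into five cliques, two of which have no edges between them.
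To the best of our knowledge, the problem has remained open for outerstring graphs.
We solve it here.

Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{diamond partition} of a graph is a partition of its vertex set into four cliques $A,B,C,D$, possibly empty, such that $C$ and $D$ are anticomplete.

\begin{theorem}\label{thm:structure}
Almost every outerstring graph on $n$ vertices has a diamond partition in which $A$ and $B$ have size $n/3+o(n)$ while $C$ and $D$ have size $n/6+o(n)$.
\end{theorem}

\begin{theorem}\label{thm:count}
We have
\[
|\calO_n|=(\theta_n+o(1))\,\frac{3^n\,2^{(n^2+n)/3}}{n},
\qquad\text{where}\quad
\theta_n=\frac{3\sqrt3}{8\pi}\sum 2^{x_3-(x_1^2+x_2^2+x_3^2)/2}
\]
and the sum is over all $x_1,x_2,x_3\in\mathbb{Z}-n/3$ with $x_1+x_2+x_3=0$.
In particular, $\theta_n$ depends only on $n$ modulo $3$.
\end{theorem}

Divide $[0,1]$ into four intervals of lengths $\frac13,\frac13,\frac16,\frac16$.
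Let $\Phi$ be the graphon that equals $1$ on pairs of points from the same interval, $0$ on pairs with one point in each of the two short intervals, and $\frac12$ elsewhere.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item A uniformly random graph in $\calO_n$ converges to $\Phi$ in probability.
\item Almost every outerstring graph is an intersection graph of convex sets that lie in a closed halfplane and touch its boundary.
\item Almost every outerstring graph has chromatic number equal to its clique number.
\item The number of unlabeled outerstring graphs on $n$ vertices is $(1+o(1))|\calO_n|/n!$, and Theorem \ref{thm:structure} and \textup{(i)--(iii)} hold for unlabeled graphs as well.
\end{enumerate}
\end{corollary}

Statement (iii) is far from true in the worst case.
Outerstring graphs with clique number $\omega$ can have chromatic number $\binom{\omega+1}{2}$ \cite{KW17}, although their chromatic number is bounded in terms of $\omega$ \cite{RW19}.
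Statements like (iii) for other hereditary classes were studied by Reed and Yuditsky \cite{RY25}.

The general plan of the proof is that of \cite{PRY20}: we start with the partition provided by \cite{ABBM11} and refine it by means of forbidden subgraphs and counting.
The forbidden subgraphs do not force a diamond partition by themselves.
They lead to a partition into six cliques, two of which then turn out to be empty for almost all graphs.

Our argument depends on the fact that $K_4$ is not outerplanar while $K_4$ with one edge removed is.
The answer may take a different form on other surfaces.

\begin{problem}
What is the structure of almost all intersection graphs of curves that lie in a fixed surface with boundary and have one endpoint on that boundary?
\end{problem}

\section{Topological preliminaries}

A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.
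A \emph{tetrahedron} in a graph consists of vertices $v_1,\ldots,v_4$ and six connected sets $P_{ij}$, indexed by the pairs $\{i,j\}\subset[4]$, such that $v_i,v_j\in P_{ij}$ and $P_{ij}$ is anticomplete to $P_{kl}$ whenever $\{i,j,k,l\}=[4]$.
Obstructions of this kind appear in \cite{JU17,PRY20,PT06}.

\begin{lemma}\label{lem:tetra}
No outerstring graph contains a tetrahedron.
\end{lemma}

\begin{proof}
The vertices $v_1,\ldots,v_4$ of a tetrahedron are distinct and pairwise non-adjacent, so their curves have distinct bases.
By symmetry, we can assume that these bases occur in this order on the axis.
The union of the curves representing $P_{13}$ connects the first base to the third in the upper halfplane, and the union of those representing $P_{24}$ connects the second to the fourth.
The two unions meet by the Jordan curve theorem, so $P_{13}$ and $P_{24}$ are not anticomplete.
\end{proof}

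The next two lemmas describe the ways in which we will find tetrahedra.

\begin{lemma}\label{lem:patterns}
Let $Q_1,Q_2,Q_3$ be vertex-disjoint graphs satisfying one of the following:
\begin{enumerate}
\item $Q_1$ is an independent set of size $4$, and $Q_2,Q_3$ have three vertices each;
\item $Q_1$ is an independent set of size $3$, and $Q_2,Q_3$ are cliques of size $4$;
\item $Q_1$ is a path on three vertices, and $Q_2,Q_3$ are cliques of size $4$.
\end{enumerate}
Then one can add edges between these graphs so that the resulting graph contains a tetrahedron.
\end{lemma}

\begin{proof}
Name ten of the vertices as follows, where in case (iii) $v_{12}$ is the middle vertex of the path:
\[
\begin{array}{c|c|c|c}
 & Q_1 & Q_2 & Q_3\\ \hline
\text{(i)} & v_1,v_2,v_3,v_4 & v_{14},v_{24},v_{34} & v_{12},v_{13},v_{23}\\
\text{(ii)} & v_1,v_2,v_3 & v_4,v_{14},v_{24},v_{34} & v_{12},v_{13},v_{23}\\
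\text{(iii)} & v_1,v_{12},v_2 & v_3,v_{13},v_{23},v_{34} & v_4,v_{14},v_{24}
\end{array}
\]
Add the missing edges of the six paths $v_iv_{ij}v_j$.
Each of them joins two different graphs among $Q_1,Q_2,Q_3$.
Now any two adjacent named vertices have a common index, so the sets $P_{ij}=\{v_i,v_{ij},v_j\}$ form a tetrahedron.
\end{proof}

\begin{lemma}\label{lem:apex}
Suppose that a graph contains a connected set $R$ and three triangles $\{u_i,v_i,w_i\}$, $i\in[3]$, all four pairwise disjoint.
Suppose that each $u_i$ has a neighbor in $R$, no $v_i$ or $w_i$ has a neighbor in $R$, and the edges between the triangles are exactly $w_1v_2$, $w_2v_3$, $w_3v_1$.
Then the graph contains a tetrahedron.
\end{lemma}

\begin{proof}
Take any $v_4\in R$.
For $(i,j)\in\{(1,2),(2,3),(3,1)\}$, let $P_{ij}=\{v_i,w_i,v_j\}$ and $P_{i4}=R\cup\{u_i,v_i\}$.
\end{proof}

The following construction is a grounded version of the one in \cite{PRY20}.

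\begin{lemma}\label{lem:convex}
Every graph with a diamond partition is an outerstring graph and an intersection graph of convex sets that lie in the closed upper halfplane and touch its boundary.
\end{lemma}

\begin{proof}
Write $V_1,\ldots,V_4$ for $A,B,C,D$.
Let $\Delta_1,\ldots,\Delta_4$ be the discs in the upper halfplane that have radii $\frac12,\frac18,\frac1{18},\frac12$ and touch the axis at the points $b_1,\ldots,b_4$ with coordinates $0,\frac12,\frac13,1$, respectively.
The discs $\Delta_3$ and $\Delta_4$ are disjoint, and every other pair $\Delta_i,\Delta_j$ with $i<j$ is externally tangent at a point $t_{ij}$.
For each tangent pair, choose distinct points $p_i(w)$, $w\in V_j$, on the boundary of $\Delta_i$ and sufficiently close to $t_{ij}$.
Define the \emph{generators} of a vertex $v\in V_i$ to be
\begin{itemize}
\item the point $b_i$ and the center of $\Delta_i$,
\item the points $p_h(v)$ with $h<i$ that have been defined,
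\item the points $p_i(w)$ for the neighbors $w$ of $v$ in the sets $V_j$ with $j>i$.
\end{itemize}
Let $S(v)$ be the convex hull of the generators of $v$.
The sets $S(v)$ with $v\in V_i$ share the point $b_i$, which is their only point on the axis.
The sets representing $V_3$ avoid those representing $V_4$, as they lie in small neighborhoods of two disjoint discs.

Now let $v\in V_i$ and $w\in V_j$, where $i<j$ and $\Delta_i,\Delta_j$ are tangent.
Let $\ell$ be the line tangent to $\Delta_i$ at $p=p_i(w)$.
It is close to the common tangent at $t_{ij}$.
Every generator of $v$ other than $p$ belongs to $\Delta_i$ or is close to some $t_{hi}$, so it lies strictly on the side of $\ell$ that contains $\Delta_i$.
Every generator of $w$ other than $p$ is close to a fixed point of $\Delta_j\setminus\{t_{ij}\}$, so it lies strictly on the other side.
Hence $S(v)$ and $S(w)$ meet if and only if $p$ is a generator of $v$, that is, if and only if $vw$ is an edge.
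In that case, $p$ is an extreme point of both sets.

Thus the sets $S(v)$ represent the graph, and any two of them that meet have a common extreme point.
To obtain grounded curves, replace each $S(v)$ by a path along its boundary that starts on the axis and visits all its extreme points.
\end{proof}

In particular, all graphs that are unions of three cliques are outerstring graphs, so $|\calO_n|\geq 2^{\lfloor n^2/3\rfloor}$.

\section{Layouts}

A \emph{layout} of a set is an ordered partition $(X_1,Y_1,X_2,Y_2,X_3,Y_3)$ of that set into six possibly empty parts.
A graph \emph{fits} a layout of its vertex set if
\begin{itemize}
\item all six parts are cliques,
\item $X_i$ is anticomplete to $Y_i$ for $i\in[3]$,
\item $Y_1,Y_2,Y_3$ are pairwise anticomplete.
\end{itemize}
The pairs of vertices whose adjacency is not prescribed by these conditions are \emph{free}.
Let $s_n$ be the number of pairs consisting of a layout of $[n]$ and a graph that fits it.
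We call such a pair \emph{regular} if
\begin{itemize}
\item exactly one of $Y_1,Y_2,Y_3$ is non-empty, say $Y_i$,
\item $|X_i|$ and $|Y_i|$ are within $n^{2/3}$ of $n/6$, and $|X_j|$ is within $n^{2/3}$ of $n/3$ for $j\neq i$,
\item two vertices lie in the same part if and only if the symmetric difference of their neighborhoods has size less than $2n/5$.
\end{itemize}
A graph is \emph{typical} if it occurs in a regular pair.
Typical graphs have diamond partitions of the kind required in Theorem \ref{thm:structure}, and they are outerstring graphs by Lemma \ref{lem:convex}.

\begin{lemma}\label{lem:ratio}
For $0\leq t\leq n$, we have $s_{n-t}\leq 2^{-2t(n-t)/3}s_n$.
\end{lemma}

\begin{proof}
Given a layout of $[n-1]$, add the vertex $n$ to a part $X_i$ for which $|X_i\cup Y_i|$ is minimum.
This creates at least $2(n-1)/3$ new free pairs.
Hence $s_n\geq 2^{2(n-1)/3}s_{n-1}$, and the lemma follows by iteration.
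\end{proof}

\begin{lemma}\label{lem:layouts}
We have $s_n=(12\theta_n+o(1))\,3^n\,2^{(n^2+n)/3}/n$.
All but $o(s_n)$ of the pairs counted by $s_n$ are regular, and for large $n$ every typical graph occurs in exactly $12$ regular pairs.
\end{lemma}

\begin{proof}
Write $n_i=|X_i\cup Y_i|=n/3+x_i$ and $y_i=|Y_i|$.
Since $n_1n_2+n_1n_3+n_2n_3=n^2/3-(x_1^2+x_2^2+x_3^2)/2$, counting the free pairs gives
\[
s_n=\sum_{n_1+n_2+n_3=n}\binom{n}{n_1,n_2,n_3}\,2^{n^2/3-(x_1^2+x_2^2+x_3^2)/2}\,F(n_1,n_2,n_3),
\]
where
\[
F(n_1,n_2,n_3)=\sum_{y_1,y_2,y_3}\binom{n_1}{y_1}\binom{n_2}{y_2}\binom{n_3}{y_3}\,2^{-y_1y_2-y_1y_3-y_2y_3}.
\]
The terms of $F$ with at most one positive $y_i$ add up to $2^{n_1}+2^{n_2}+2^{n_3}-2$.
The terms with all $y_i<\sqrt n$ add up to $2^{O(\sqrt n\log n)}$.
The terms with $y_1\geq\sqrt n$ and $y_2+y_3\geq 1$ add up to at most
\[
2^{n_1}\sum_{r\geq 1}\bigl(n2^{-\sqrt n}\bigr)^r=o(2^{n_1}),
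\]
and likewise with the indices permuted.
As $\max_i n_i\geq n/3$, we conclude that $F=(1+o(1))(2^{n_1}+2^{n_2}+2^{n_3})$ uniformly.
Moreover, all but an $o(1)$ fraction of $F$ comes from the terms in which exactly one $y_i$ is positive and $|y_i-n_i/2|\leq n^{3/5}$.

By Stirling's formula, the multinomial coefficient is at most $(1+o(1))3^{n+3/2}/(2\pi n)$, with equality when $x_1,x_2,x_3$ are bounded.
The three terms $2^{n_i}=2^{n/3+x_i}$ contribute equally to $s_n$, and the series defining $\theta_n$ converges.
Dominated convergence along each residue class modulo $3$ gives the formula for $s_n$.
It also shows that the terms with $\max_i|x_i|>\sqrt n$ contribute $o(s_n)$.
Thus the first two conditions of regularity fail for only $o(s_n)$ pairs.

Fix a layout satisfying these two conditions, and make each free pair an edge independently with probability $\frac12$.
Up to $o(n)$, the expected size of the symmetric difference of the neighborhoods of two vertices is $n/3$ if they lie in the same part, $2n/3$ if one lies in $X_i$ and the other in $Y_i$, and $n/2$ otherwise.
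By the Chernoff bound, the third condition holds with probability $1-o(1)$.

Finally, the third condition recovers the four non-empty parts from the graph, and the second one tells which two of them are $X_i$ and $Y_i$.
It remains to choose $i$, the order of the two small parts, and the order of the two large parts, which can be done in $3\cdot2\cdot2$ ways.
\end{proof}

It follows that there are $(1+o(1))s_n/12$ typical graphs, and therefore $s_n=O(|\calO_n|)$.
All our results now reduce to the following statement.

\begin{proposition}\label{prop:main}
Almost every outerstring graph fits a layout.
\end{proposition}

Indeed, by Lemma \ref{lem:layouts}, only $o(s_n)$ graphs fit a layout without being typical.
Hence Proposition \ref{prop:main} implies that almost every outerstring graph is typical and that $|\calO_n|=(1+o(1))s_n/12$.
This proves Theorems \ref{thm:structure} and \ref{thm:count}.

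\begin{proof}[Proof of Corollary \ref{cor:main}]
Statement (ii) follows from Theorem \ref{thm:structure} and Lemma \ref{lem:convex}.
By the above, the uniform distribution on $\calO_n$ is within $o(1)$ in total variation of the graph in a uniformly random pair counted by $s_n$.
Therefore, it is enough to prove (i) and (iii) for a random graph with a fixed diamond partition $A,B,C,D$, with sizes as in Theorem \ref{thm:structure}, whose remaining pairs are edges independently with probability $\frac12$.

By the Chernoff bound, with probability $1-o(1)$ the number of edges between any two vertex sets is within $n^{7/4}$ of its expectation.
This gives convergence to $\Phi$ in the cut distance, which is (i).

For (iii), we use the fact that a random bipartite graph with both sides of size $\Theta(n)$ and edge probabilities at least $\frac14$ has a matching covering the smaller side with probability $1-o(1)$ \cite{ER64}.
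Assume that $|A|\geq|B|$, and give the vertices of $A$ distinct colors.
Match $B$ into $A$ along non-edges, and let matched vertices share a color.
A vertex of $C$ has no neighbor in a given color class with probability at least $\frac14$, and these events are independent.
Hence $C$ can be matched into the color classes, and so can $D$.
As $C$ and $D$ are anticomplete, we obtain a proper coloring with $|A|$ colors.

For (iv), let $\pi$ be a permutation of $[n]$ that moves $r\geq2$ points, and let $t=\lceil r/10\rceil$.
Taking alternate points along the cycles of $\pi$, we find a set $T$ of size $t$ with $T\cap\pi(T)=\emptyset$.
If $\pi$ is an automorphism of $G$, then $G$ is determined by $G-T$ and the pairs between $T$ and $\pi^{-1}(T)$, because $\pi$ maps every other pair meeting $T$ to a pair avoiding $T$.
By Lemma \ref{lem:ratio}, the number of such graphs in $\calO_n$ is at most
\[
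2^{t^2}|\calO_{n-t}|=O\bigl(2^{t^2-2t(n-t)/3}|\calO_n|\bigr)=O\bigl(2^{-tn/3}|\calO_n|\bigr).
\]
There are $O(n^{10t})$ permutations with a given $t$, so $\sum_{G\in\calO_n}(|{\operatorname{Aut}G}|-1)=o(|\calO_n|)$.
The number of unlabeled graphs is $\sum_{G\in\calO_n}|{\operatorname{Aut}G}|/n!$.
Moreover, a random labeling of a random unlabeled graph yields $G$ with probability proportional to $|{\operatorname{Aut}G}|$, so its distribution is within $o(1)$ of the uniform one.
Both parts of (iv) follow.
\end{proof}

\section{Rich triples}

A class of graphs is \emph{hereditary} if it is closed under isomorphism and taking induced subgraphs.
Its \emph{coloring number} is the greatest $r$ such that, for some $s\in\{0,\ldots,r\}$, the class contains every graph that can be partitioned into $s$ cliques and $r-s$ independent sets.
A graph is \emph{$U(k)$-free} if it has no set $S$ of $k$ vertices such that every subset of $S$ is the neighborhood in $S$ of some vertex outside $S$.

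\begin{theorem}[Alon, Balogh, Bollob\'as and Morris \cite{ABBM11}]\label{thm:abbm}
For every hereditary class with finite coloring number $r$, there are $k$ and $\varepsilon\in(0,1)$ with the following properties.
Almost every graph on $[n]$ in the class has a vertex partition into a set of size at most $n^{1-\varepsilon}$ and $r$ sets inducing $U(k)$-free graphs.
For large $n$, there are at most $2^{n^{2-\varepsilon}}$ $U(k)$-free graphs on $[n]$.
\end{theorem}

The class of outerstring graphs has coloring number $3$.
Indeed, it contains all unions of three cliques.
Lemma \ref{lem:apex} with $|R|=1$ gives a union of four cliques that contains a tetrahedron, and Lemma \ref{lem:patterns}\,(i) gives such a graph for any other combination of four cliques and independent sets.

For the rest of the paper, we fix $\varepsilon$ as in Theorem \ref{thm:abbm}, assume that $n$ is large, and let
\[
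m=\lceil n^{1-\varepsilon/3}\rceil.
\]
Note that $m\log n=o(n)$ and $n^{2-\varepsilon}=o(m^2)$.

A triple $(U_1,U_2,U_3)$ of disjoint vertex sets is \emph{rich} if it has the following property.
Suppose that for each $i\in[3]$ we are given $m$ pairwise disjoint ordered tuples of distinct vertices of $U_i$, all of the same length $\ell_i\in\{0,\ldots,4\}$.
Then every pattern of edges and non-edges between three tuples of lengths $\ell_1,\ell_2,\ell_3$ is realized by some choice of one given tuple for each $i$.

\begin{lemma}\label{lem:rich}
We have $|\calO_n|\leq 2^{n^2/3+O(n^{2-\varepsilon})}$.
Almost every graph in $\calO_n$ has a rich triple $(U_1,U_2,U_3)$ that covers all but at most $m$ vertices and satisfies $\bigl||U_i|-n/3\bigr|\leq 2m$ for $i\in[3]$.
\end{lemma}

\begin{proof}
Consider a graph with a partition as in Theorem \ref{thm:abbm}, and let $U_1,U_2,U_3$ be its $U(k)$-free parts.
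Call the partition together with all edges except those between two different sets $U_i$ a \emph{frame}.
There are $2^{O(n^{2-\varepsilon})}$ frames.
With $N=|U_1|+|U_2|+|U_3|$, each frame can be completed to a graph in $2^e$ ways, where
\[
e=\frac{N^2}{3}-\frac12\sum_{i=1}^3\Bigl(|U_i|-\frac N3\Bigr)^2\leq\frac{n^2}{3}.
\]
This gives the first statement.
If $\bigl||U_i|-n/3\bigr|>2m$ for some $i$, then $e\leq n^2/3-m^2/2$.
Hence such frames have $o(2^{n^2/3})$ completions in total.

Now complete any frame uniformly at random.
Fix three families of $m$ tuples, each indexed by $\mathbb{Z}_m$, and fix a pattern.
Each of the $m^2$ choices with indices $a,b,c$ satisfying $a+b+c=0$ realizes the pattern with probability at least $2^{-48}$.
These events are independent, as two such choices agree in at most one index.
There are $2^{O(n\log n)}$ ways to select the families and the pattern, so $(U_1,U_2,U_3)$ fails to be rich with probability $2^{-\Omega(m^2)}$.
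Summing over all frames, we again get $o(2^{n^2/3})=o(|\calO_n|)$ graphs.
\end{proof}

In the next two lemmas, $G\in\calO_n$ is a graph with a triple as in Lemma \ref{lem:rich}.

\begin{lemma}\label{lem:core}
For $i\in[3]$, there are anticomplete cliques $K_i,L_i\subset U_i$, with $L_i$ possibly empty, such that $|K_i|\geq|L_i|$ and $|U_i\setminus(K_i\cup L_i)|\leq 6m$.
\end{lemma}

\begin{proof}
By richness and Lemmas \ref{lem:tetra} and \ref{lem:patterns}\,(i), no $U_i$ contains $m$ disjoint independent sets of size $4$.
Hence all such sets in $U_i$ can be destroyed by removing fewer than $4m$ vertices.
By Ramsey's theorem, any $18$ of the remaining vertices contain a clique of size $4$.
Thus every $U_i$ contains $m$ disjoint cliques of size $4$.

Now Lemma \ref{lem:patterns}\,(ii) and (iii) show in the same way that $U_i$ contains neither $m$ disjoint independent sets of size $3$ nor $m$ disjoint induced paths on three vertices.
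After removing at most $6m$ vertices, it contains none of either kind.
A graph with no induced path on three vertices is a disjoint union of cliques, and there are at most two of them if there is no independent set of size $3$.
\end{proof}

We fix such cliques and let $Z$ be the set of vertices in none of them.
Then
\begin{equation}\label{eq:sizes}
|Z|\leq 19m,\qquad |K_i\cup L_i|\leq n/3+2m,\qquad |K_i|\geq n/7.
\end{equation}
A set $R$ \emph{splits} a set $S$ if at least $4m$ vertices of $S\setminus R$ have a neighbor in $R$ and at least $4m$ vertices of $S\setminus R$ have none.

\begin{lemma}\label{lem:split}
For every connected set $R$ in $G$, there is $i\in[3]$ such that $R$ splits neither $K_i$ nor $L_i$.
\end{lemma}

\begin{proof}
Otherwise every $U_i$ contains $m$ disjoint triangles $(u_i,v_i,w_i)$ outside $R$ in which $u_i$ has a neighbor in $R$ while $v_i$ and $w_i$ do not.
By richness, some three of these triangles satisfy the assumptions of Lemma \ref{lem:apex}.
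This contradicts Lemma \ref{lem:tetra}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

By Lemma \ref{lem:rich}, we only need to consider the graphs $G\in\calO_n$ that have a triple as in that lemma.
For each of them, fix the triple and the sets $K_i$, $L_i$, $Z$.
Assign to every vertex $v$ a \emph{type} $i\in[3]$ such that $\{v\}$ splits neither $K_i$ nor $L_i$.
The vertices of $K_i\cup L_i$ receive type $i$, and the vertices of $Z$ receive any type provided by Lemma \ref{lem:split}.

A set $T$ of one, two or three vertices is \emph{degenerate} if there are $j\in[3]$ and $T'\subseteq T$ such that
\begin{itemize}
\item no vertex of $T$ has type $j$,
\item fewer than $5m$ vertices of $K_j$ have neighborhood in $T$ equal to $T'$.
\end{itemize}
By Lemma \ref{lem:ratio}, adding one vertex multiplies $s_n$ by about $2^{2n/3}$ or more.
The following lemma, proved in Section \ref{sec:extension}, says that the vertices of degenerate sets can be added in exponentially fewer ways.
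Let $c=1/200$.

\begin{lemma}\label{lem:extension}
Fix a partition of $[n]$ into sets $K_1,L_1,K_2,L_2,K_3,L_3,Z$ satisfying \eqref{eq:sizes}, a set $W\subset[n]$ of size $t$ with $1\leq t\leq m+3$, and a graph on $[n]\setminus W$.
This graph has at most $2^{(2/3-c)tn}$ extensions to $[n]$ in which the vertices of $W$ can be assigned types so that $W$ is a disjoint union of degenerate sets.
\end{lemma}

For each $G$, choose a maximal family of pairwise disjoint degenerate sets, and let $W$ be its union.
Then no set disjoint from $W$ is degenerate.

\begin{claim}\label{cla:fit}
If $|W|\leq m$, then $G-W$ fits a layout such that
\[
K_i\setminus W\subseteq X_i\subseteq K_i\cup Z\quad\text{and}\quad L_i\setminus W\subseteq Y_i\subseteq L_i\cup Z\qquad\text{for }i\in[3].
\]
\end{claim}

\begin{proof}
Let $V_i$ be the set of vertices of type $i$ outside $W$.
Suppose that some three vertices of $V_1$ form an independent set or an induced path $T$.
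Consider the graph given by Lemma \ref{lem:patterns}\,(ii) or (iii) with $Q_1=T$.
As $T$ is not degenerate, every subset of $T$ is the neighborhood in $T$ of at least $5m$ vertices of $K_2$.
Hence $K_2$ contains $m$ disjoint ordered cliques of size $4$, each attached to $T$ exactly as $Q_2$ is.
The same holds for $K_3$ and $Q_3$.
By richness, applied with $\ell_1=0$, two of these cliques are also attached to each other exactly as $Q_2$ and $Q_3$ are.
This gives a tetrahedron in $G$, which is impossible.

By symmetry, every $V_i$ is a union of two anticomplete cliques $X_i$ and $Y_i$, one of them possibly empty.
We name them so that $X_i$ contains the non-empty clique $K_i\setminus W$.
Then $L_i\setminus W\subseteq Y_i$, and the other two inclusions follow from $V_i\subseteq K_i\cup L_i\cup Z$.

It remains to show that $Y_1,Y_2,Y_3$ are pairwise anticomplete.
Suppose, without loss of generality, that $y_1\in Y_1$ and $y_2\in Y_2$ are adjacent, and let $R=\{y_1,y_2\}$.
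Since $R$ is not degenerate, it splits $K_3$.
Since $\{y_2\}$ is not degenerate and $|W|\leq m$, the vertex $y_2$ has at least $4m$ neighbors and at least $4m$ non-neighbors in $K_1\setminus W$.
The vertex $y_1$ has no neighbors there, so $R$ splits $K_1$.
Symmetrically, $R$ splits $K_2$.
This contradicts Lemma \ref{lem:split}.
\end{proof}

If $W=\emptyset$, then $G$ fits a layout by Claim \ref{cla:fit}.
We show that only $o(|\calO_n|)$ graphs have $W\neq\emptyset$.

First, suppose that $|W|=t$, where $1\leq t\leq m$.
There are at most $n^t$ choices for $W$, and at most $s_{n-t}$ choices for $G-W$ together with the layout from Claim \ref{cla:fit}.
The sets $K_i$ and $L_i$ differ from $X_i$ and $Y_i$, respectively, in at most $20m$ vertices, so they can then be chosen in $2^{O(m\log n)}=2^{o(n)}$ ways.
By Lemmas \ref{lem:extension} and \ref{lem:ratio}, the number of graphs in this case is at most
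\[
\sum_{t=1}^m n^t\,s_{n-t}\,2^{o(n)}\,2^{(2/3-c)tn}
\leq s_n\sum_{t=1}^m 2^{-ctn+2t^2/3+t\log_2n+o(n)}
\leq s_n\sum_{t\geq1}2^{-ctn/2}.
\]
This is $o(s_n)$ and hence $o(|\calO_n|)$.

Next, suppose that $|W|>m$.
Then some of the chosen degenerate sets have a union $W'$ of size $t\in\{m+1,m+2,m+3\}$.
There are $2^{O(n)}$ choices for $W'$ and the sets $K_i,L_i$, and at most $|\calO_{n-t}|$ choices for $G-W'$.
By Lemmas \ref{lem:rich} and \ref{lem:extension}, the number of graphs for each of these three values of $t$ is at most
\[
2^{(n-t)^2/3+O(n^{2-\varepsilon})}\,2^{(2/3-c)tn}=2^{n^2/3-ctn+t^2/3+O(n^{2-\varepsilon})}.
\]
Since $t=o(n)$ and $tn\geq n^{2-\varepsilon/3}$, this is $o(2^{n^2/3})$ and hence $o(|\calO_n|)$.
This proves Proposition \ref{prop:main}.

\section{Proof of Lemma \ref{lem:extension}}\label{sec:extension}

There are $2^{O(t\log n)}$ ways to choose the types of the vertices of $W$, the partition of $W$ into degenerate sets, and a witness $(j,T')$ for each degenerate set $T$.
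Fix these data and one of the sets $T$.
We count the possible edges incident to $T$ in three groups.

There are $O(m)$ pairs with one vertex in $T$ and the other in $Z\cup W$.
They give $2^{o(n)}$ possibilities.

A vertex $v\in T$ of type $i$ has fewer than $4m$ neighbors or fewer than $4m$ non-neighbors in each of $K_i\setminus W$ and $L_i\setminus W$.
Hence its neighborhood in these two sets can be chosen in at most $(2n^{4m})^2=2^{o(n)}$ ways.

The remaining pairs join a vertex of $T$, of some type $i$, to a vertex of $(K_h\cup L_h)\setminus W$ with $h\neq i$.
By \eqref{eq:sizes}, there are at most $|T|(2n/3+4m)$ of them.
As no vertex of $T$ has type $j$, they include all pairs between $T$ and $K_j\setminus W$.
Let $q=|K_j\setminus W|$, so that $q\geq n/7-m-3$.
Fewer than $5m$ of these $q$ vertices have neighborhood $T'$ in $T$.
Therefore, the number of possibilities for the edges between $T$ and $K_j\setminus W$ is at most
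\[
n^{5m}\bigl(2^{|T|}-1\bigr)^q\leq n^{5m}\,(7/8)^q\,2^{|T|q}.
\]

Since $\frac17\log_2\frac87>\frac1{40}$, the three groups together give at most $2^{2|T|n/3-n/40}$ possibilities.
There are at least $t/3$ sets $T$, so the number of extensions is at most
\[
2^{O(t\log n)}\,2^{2tn/3-tn/120}\leq 2^{(2/3-c)tn},
\]
as required.

\end{document}
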